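\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title{Unavoidable subgraphs of graphs with few triangles and anti-triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a graph \emph{unavoidable} if it is an induced subgraph of every large graph whose densities of triangles and anti-triangles are close enough to $1/8$. Hefetz and Tyomkyn proved that all graphs on $4$ vertices are unavoidable and that no graph on $13$ or more vertices is. We strengthen both statements. First, we exhibit six unavoidable graphs on $7$ vertices, and we determine the unavoidable graphs on $5$ vertices: there are exactly sixteen. Second, we prove that every unavoidable graph is an induced subgraph of one of four explicit graphs, and in particular has at most $9$ vertices.
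\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$\ell$-universal} if all graphs of order $\ell$ occur among its induced subgraphs. Motivated by the Erd\H{o}s--Hajnal conjecture, Linial and Morgenstern \cite{Limo} asked how much universality follows from having few small cliques and few small independent sets. We consider the case of triangles and anti-triangles, and ask which individual subgraphs are forced.

We begin with some notation. Throughout, `contains' and `$H$-free' refer to \emph{induced} copies. We write $\overline{G}$ for the complement of $G$, $G+H$ for a disjoint union, $P_k$ for the path on $k$ vertices and $K_k^-$ for $K_k$ minus an edge. The graph $K_4^+$ is $K_4$ with a pendant edge, and $T^{++}$ is a triangle with a pendant path of length two. Let $p_H(G)$ be the proportion of the $|H|$-subsets of $V(G)$ which induce $H$, and put $p_3=p_{K_3}$ and $p_0=p_{\overline{K_3}}$. By a theorem of Goodman \cite{Goodman}, $p_0+p_3\geq 1/4-o(1)$. Following \cite{HT}, a sequence $(G_k)$ of graphs with orders tending to infinity is \emph{$3$-random-like}, or \emph{3RL}, if $p_0(G_k)$ and $p_3(G_k)$ both tend to $1/8$.

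We call $H$ \emph{unavoidable} if in every 3RL sequence all but finitely many graphs contain $H$, and \emph{avoidable} otherwise. The class of unavoidable graphs is closed under taking complements and induced subgraphs.

The main result of \cite{Limo} implies that all graphs of order $3$ are unavoidable, while a construction of Tyomkyn, presented there, shows that $P_5$ is avoidable. Answering a question from \cite{Limo}, Hefetz and Tyomkyn proved the following.

\begin{thm}[\cite{HT}]\label{thmHT}
Every graph of order $4$ is unavoidable. Every graph of order at least $13$ is avoidable.
\end{thm}

The number $13$ is from the journal version of \cite{HT}; the preprint has the Ramsey number $R(10,10)$ in its place. We know of no later improvement of either assertion, and of no earlier example of an unavoidable graph on more than four vertices. Our first main result is that the 3RL property forces considerably more than $4$-universality.

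\begin{thm}\label{thmmain}
The graphs
$$
K_4+\overline{K_3},\qquad K_3+K_{1,3},\qquad K_{1,1,1,3}+K_1,\qquad T^{++}
$$
and their complements are unavoidable. Moreover, there is an $\epsilon>0$ such that every graph $G$ of order at least $1/\epsilon$ with $p_0(G),p_3(G)<1/8+\epsilon$ satisfies $p_H(G)>\epsilon$ for each of these eight graphs $H$.
\end{thm}

The first three graphs have seven vertices. Between them, the four graphs contain $K_4$, $K_4^-$, $K_{1,3}$, $P_3+K_1$, $2K_2$ and $P_4$, which up to complementation are all the graphs of order $4$. So Theorem \ref{thmmain} includes the first half of Theorem \ref{thmHT}, and our proof does not rely on the latter.

Our second main result goes in the opposite direction. Let $F(n_0,n_1,n_2,n_3)$ be the graph with vertex classes $V_0,\dots,V_3$ of sizes $n_0,\dots,n_3$, in which $V_0$ and $V_2$ are cliques, $V_1$ and $V_3$ are independent, the pairs $V_0V_1$, $V_1V_3$ and $V_3V_2$ are completely joined, and there are no other edges.

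\begin{thm}\label{thmlarge}
Every unavoidable graph is an induced subgraph of $F(2,3,3,1)$, of $K_4+K_{1,3}$, or of the complement of one of these. In particular, every graph of order at least $10$ is avoidable.
\end{thm}

Thus the largest order of an unavoidable graph, which Theorem \ref{thmHT} places between $4$ and $12$, is $7$, $8$ or $9$. At order $5$, where universality first fails, our two theorems match.

\begin{cor}\label{corfive}
Exactly $16$ of the $34$ graphs of order $5$ are unavoidable, namely
$$
K_5^-,\quad K_4^+,\quad K_4+K_1,\quad K_4^-+K_1,\quad T^{++},\quad K_3+K_2,\quad K_3+\overline{K_2},\quad P_3+K_2
$$
and their complements.
\end{cor}

In Section \ref{secprelim} we replace a 3RL sequence by a countable limit graph and prove an averaging inequality for its $4$-cliques. In Section \ref{secmain} we prove Theorem \ref{thmmain}: four graphs of order $5$ are treated one at a time, and the larger graphs are obtained from them by duplicating vertices. Section \ref{seclarge} contains the constructions behind Theorem \ref{thmlarge} and the proof of Corollary \ref{corfive}. In Section \ref{secdisc} we describe what remains open.

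\section{Preliminaries}\label{secprelim}

Let $W\colon[0,1]^2\to[0,1]$ be symmetric and measurable. Define a random graph $\Gamma$ on $\mathbb{N}$ by choosing $x_1,x_2,\ldots\in[0,1]$ uniformly and independently, and then joining each pair $ij$ independently with probability $W(x_i,x_j)$. Lov\'asz and Szegedy \cite{LS} proved that every sequence of graphs with orders tending to infinity has a subsequence $(G_k)$ and a \emph{limit} $W$ such that, for all $H$, the density $p_H(G_k)$ tends to the probability that $\{1,\dots,|H|\}$ induces a copy of $H$ in $\Gamma$. If this probability is zero, then $\Gamma$ is almost surely $H$-free; otherwise $\Gamma$ almost surely contains $H$.

In this section and the next, $W$ is a limit of a 3RL sequence, and all statements about $\Gamma$ are meant to hold almost surely. They apply equally to $\overline{\Gamma}$, which comes from the complementary sequence. Writing $\delta(x)=\int W(x,y)\,dy$, Goodman's formula \cite{Goodman} for the limiting densities reads
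\begin{equation}\label{eqgoodman}
p_0+p_3=\frac14+3\int_0^1\Big(\delta(x)-\frac12\Big)^2dx\,,
\end{equation}
so in our setting $\delta=1/2$ almost everywhere.

A \emph{cell} is a set of the form $\{v\notin S: N(v)\cap S=S'\}$, where $S'\subseteq S\subseteq\mathbb{N}$ are finite. Let $\mu$ denote natural density on $\mathbb{N}$. We apply it only to sets which, up to finitely many vertices, are finite unions of cells. For a finite set $S$ let $a(S)$ be the density of the set of common neighbours of $S$, let $Z(S)$ be the set of vertices outside $S$ with no neighbour in $S$, and let $z(S)=\mu(Z(S))$. The \emph{co-degree} of $u$ and $v$ is $d(uv)=a(\{u,v\})$.

\begin{prop}\label{propbasic}
The graph $\Gamma$ has the following properties.
\begin{itemize}
\item[(a)] Every cell has a density, and every cell of density $0$ is empty.
\item[(b)] $\mu(N(v))=1/2$ for every vertex $v$.
\item[(c)] For every vertex $u$, the set $\{w: d(uw)=0\}$ is empty or infinite.
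\item[(d)] Both $\Gamma$ and $\overline{\Gamma}$ are connected.
\end{itemize}
\end{prop}

\begin{proof}
Given $(x_i)_{i\in S}$, the vertices outside $S$ belong to the cell defined by $S$ and $S'$ independently, each with probability
\begin{equation}\label{eqcell}
\int_0^1\prod_{i\in S'}W(x_i,y)\prod_{i\in S\setminus S'}\big(1-W(x_i,y)\big)\,dy\,.
\end{equation}
By the law of large numbers, this is the density of the cell. As there are countably many cells, (a) and (b) follow. Similarly, given $x_u$, the events $d(uw)=0$ are independent and equally likely, which gives (c).

If $u$ and $v$ lie in different components of $\Gamma$, then $N(u)$ and $N(v)$ are disjoint, so $Z(\{u,v\})$ is empty by (a) and (b). Hence no anti-triangle meets two components. If $\Gamma$ were disconnected, its components would therefore be cliques, and it would have no anti-triangle at all. This contradicts $p_0=1/8$. The same argument applies to $\overline{\Gamma}$.
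\end{proof}

We shall use (a) and (b) constantly. For example, $a(K)>0$ for every clique $K$ which lies in a larger clique, and the $\mu$-average of $|N(v)\cap S|$ over all $v$ is $|S|/2$. Inclusion-exclusion gives $z(\{u,v\})=d(uv)$, and for a triangle $T$ it gives
\begin{equation}\label{eqtri}
\sum_{e\subseteq T}d(e)=\frac12+a(T)+z(T)\,,
\end{equation}
where $e$ runs over the three edges of $T$. The vertices with exactly one and exactly two neighbours in $T$ have densities
\begin{equation}\label{eqonetwo}
\frac12+a(T)-2z(T)\qquad\text{and}\qquad\frac12-2a(T)+z(T)\,,
\end{equation}
respectively. Put
$$
\sigma(T)=\sum_{e\subseteq T}\big(4d(e)-1\big)=4a(T)+4z(T)-1\,,\qquad
\psi(T)=\sum_{e\subseteq T}\Big(1-\frac{1}{4d(e)}\Big)\,.
$$
We have $y+1/y\geq2$ for $y>0$, and the first density in \eqref{eqonetwo} equals $(6a(T)-\sigma(T))/2$. Therefore
\begin{equation}\label{eqpsisigma}
\psi(T)\leq\sigma(T)\leq 6a(T)\,,
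\end{equation}
and $\psi(T)=\sigma(T)$ only if all three edges of $T$ have co-degree $1/4$. For a $4$-clique $Q$ define
$$
\Psi(Q)=\sum_{T\subseteq Q}\frac{\psi(T)}{a(T)}\,,\qquad
\Phi(Q)=\sum_{T\subseteq Q}\frac{\sigma(T)}{a(T)}\,,
$$
the sums being over the four triangles of $Q$. Then $\Psi(Q)\leq\Phi(Q)$, with equality only if all six edges of $Q$ have co-degree $1/4$.

By \eqref{eqcell}, each of these parameters of a clique is a symmetric measurable function of the corresponding points $x_i$. For such a parameter $\varphi$ of $k$-cliques, let
$$
\av{\varphi}{k}=\frac1{k!}\,\E\big[\varphi(\{1,\dots,k\})\,\mathbf{1}_{\{1,\dots,k\}\text{ is a clique}}\big]\,.
$$
This plays the role of the sum of $\varphi$ over all $k$-cliques. In particular, if $\varphi\leq0$ and $\av{\varphi}{k}=0$, then $\varphi$ vanishes on every $k$-clique of $\Gamma$. Since vertex $k+1$ extends $K=\{1,\dots,k\}$ with conditional probability $a(K)$, symmetry yields the double counting identity
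\begin{equation}\label{eqdouble}
\av{\varphi\,\mathbf{1}_{a>0}}{k}=\av{\varphi^*}{k+1}\,,\qquad\text{where }\ \varphi^*(K')=\sum_{K\subseteq K',\ |K|=k}\frac{\varphi(K)}{a(K)}\,.
\end{equation}
Applying it to $|\varphi|$ shows that $\varphi^*$ is integrable whenever $\varphi$ is.

\begin{lemma}\label{lemaverage}
We have $\av{\Psi}{4}\geq0$. If equality holds, then every edge of $\Gamma$ which lies in no $4$-clique has co-degree $1/4$.
\end{lemma}

\begin{proof}
The edge and triangle densities are $1/2$ and $1/8$, so $\av{d-1/4}{2}=0$. Note that $(d-1/4)^*=\psi$ and $\psi^*=\Psi$. Two applications of \eqref{eqdouble} give
$$
0=-\frac14\av{\mathbf{1}_{d=0}}{2}+\av{\psi\,\mathbf{1}_{a=0}}{3}+\av{\Psi}{4}\,.
$$
The first two terms on the right are non-positive, the second by \eqref{eqpsisigma}. If both vanish, then every edge lies in a triangle, and every triangle $T$ with $a(T)=0$ has $\psi(T)=\sigma(T)=0$. The lemma follows.
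\end{proof}

As a first application we recover one case of Theorem \ref{thmHT}.

\begin{cor}\label{corK4}
$\Gamma$ contains $K_4$.
\end{cor}

\begin{proof}
Otherwise all edges have co-degree $1/4$ by Lemma \ref{lemaverage}, so each triangle $T$ has $a(T)=0$ and $z(T)=1/4$. By \eqref{eqonetwo}, no vertex has exactly one neighbour in a triangle. Fix a triangle $T$. Since $\Gamma$ is connected, some $w\in Z(T)$ has a neighbour $u\notin Z(T)$. Then $u$ and two of its neighbours in $T$ form a triangle in which $w$ has exactly one neighbour, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

Most of the work lies in the following statement.

\begin{prop}\label{propfive}
$\Gamma$ contains each of $K_3+K_2$, $T^{++}$, $K_4^+$ and $K_4+K_1$.
\end{prop}

In each of the four cases below we assume that $\Gamma$ is $H$-free and derive a contradiction.

\subsection*{Case 1: $H=K_3+K_2$}

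We use a sum of squares, in the manner of Razborov's flag algebras \cite{Raz}. As in the treatment of $C_4$ in \cite{HT}, the contradiction will be that the sequence is quasirandom.

Let $U=2W-1$, so that $\int U(x,y)\,dy=0$ for almost every $x$. Write $U_{ij}=U(x_i,x_j)$ and
$$
c_{ij}=\int U(x_i,y)U(x_j,y)\,dy\,,\qquad t=\int U(x_1,y)U(x_2,y)U(x_3,y)\,dy\,.
$$
Further, let
$$
r=c_{23},\qquad s=\frac{c_{12}+c_{13}}{2},\qquad \omega=(1-U_{12})(1-U_{13})(1+U_{23}),\qquad \kappa=\E[c_{12}^2]\,.
$$
Given $x_1,x_2,x_3$, the probability that $23$ is the only edge on $\{1,2,3\}$ is $\omega/8$. Let $\pi_i$ be the density of the vertices whose only neighbour in $\{1,2,3\}$ is $i$. By \eqref{eqcell},
$$
8\pi_1=1+r-2s+t\,,\qquad 4(\pi_1-\pi_2)=c_{23}-c_{13}\,.
$$

For a graph $J$ of order $5$, let $f(J)$ be the probability that $\{1,\dots,5\}$ induces one prescribed labelled copy of $J$. Distinguishing whether or not $45$ is an edge, we get
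$$
\tfrac18\E[\omega\pi_1^2]=f(K_3+K_2)+f(P_3+K_2)\,,\qquad
\tfrac18\E[\omega\pi_1\pi_2]=f(P_5)+f(P_3+K_2)\,.
$$
Subtracting, and using the symmetry between $2$ and $3$, gives
\begin{equation}\label{eqdiff}
256\big(f(K_3+K_2)-f(P_5)\big)=\E[\omega(r-s)]+\E[\omega(r-2s+t)(r-s)]\,.
\end{equation}

Integrating out $x_1$ and $x_3$, respectively, we find that
$$
\E[\omega r]=\E[c_{23}(1+U_{23})(1+c_{23})]\,,\qquad
\E[\omega s]=\E[\omega c_{12}]=\E[c_{12}(1-U_{12})(1-c_{12})]\,.
$$
Since $\E[U_{12}c_{12}]=\E[U_{12}U_{13}U_{23}]=8p_3-1=0$, it follows that $\E[\omega(r-s)]=2\kappa$. For the last term of \eqref{eqdiff} we use the identity
$$
(r-2s+t)(r-s)=\Big(r-\frac{3s}2+\frac t2\Big)^2+\frac13\Big(s+\frac{3t}4\Big)^2-\frac7{12}\Big(s^2+\frac{3t^2}4\Big)\,.
$$
Let $\lambda=\E[t^2]$. Then also $\lambda=\E[c_{12}^3]$, since both are the integral of the product of $U$ over the edges of $K_{2,3}$. From $1-U_{12}\leq2$ we get
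$$
\E[\omega s^2]\leq\E[\omega c_{12}^2]\leq2\,\E[c_{12}^2(1-c_{12})]=2\kappa-2\lambda\,.
$$
The three images of $\omega$ under cyclic permutations of $1,2,3$ add up to at most $8$, so $\E[\omega t^2]\leq8\lambda/3$. Hence $\E[\omega(s^2+3t^2/4)]\leq2\kappa$, and \eqref{eqdiff} yields
$$
256\big(f(K_3+K_2)-f(P_5)\big)\geq2\kappa-\frac76\kappa=\frac56\kappa\,.
$$
By assumption $f(K_3+K_2)=0$, so $\kappa=0$. Thus the self-adjoint operator with kernel $U$ has square zero, and $W=1/2$ almost everywhere. But then $\Gamma$ contains every finite graph.

\subsection*{Case 2: $H=T^{++}$}

We reduce this case to the previous one. The reduction is modelled on the fact that prime $\overline{T^{++}}$-free graphs are $K_{2,3}$-free; see Brandst\"adt, Klembt, Lozin and Mosca \cite{BKLM}.

Call a set $N$ of density less than $1/2$ \emph{splitting} if $\Gamma-N$ is disconnected and one of its components is completely joined to $N$. For such a set, every vertex outside $N$ has a set of neighbours of density at least $1/2-\mu(N)$ in its own component. So $\Gamma-N$ has finitely many components, and each of them contains an edge.

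Moreover, every $v\in N$ is adjacent to all or none of the vertices of each component. Indeed, otherwise $v$ is adjacent to exactly one end of an edge in one component and to both ends of an edge in another, and these five vertices induce $T^{++}$. Consequently, if $N$ is splitting and $y\notin N$, then $N\cap N(y)$ is splitting too, as witnessed by the component of $y$.

Now suppose that a splitting set $N$ exists, and pick vertices $y_1,\dots,y_k$, one in each component of $\Gamma-N$. Then $N\cap N(y_1)\cap\dots\cap N(y_k)$ is splitting. A vertex in this set would be adjacent to all of $\mathbb{N}\setminus N$, which has density greater than $1/2$. So the empty set is splitting, contrary to Proposition \ref{propbasic}(d).

It remains to produce a splitting set. By Case 1, there are a triangle $T$ and a component $B$ of $\Gamma[Z(T)]$ which contains an edge. Suppose that some $v\notin B$ is adjacent to exactly one end $b$ of an edge $bb'$ of $B$. Then $v\notin T\cup Z(T)$. If $v$ has exactly one neighbour in $T$, then $T\cup\{v,b\}$ induces $T^{++}$. Otherwise two neighbours of $v$ in $T$ induce $T^{++}$ together with $v,b,b'$. Hence there is no such $v$. So, for any $b\in B$, the set $N=N(b)\setminus Z(T)$ is completely joined to $B$ and separates $B$ from $T$. Since $b$ has a neighbour in $Z(T)$, Proposition \ref{propbasic}(a) gives $\mu(N)<1/2$. Thus $N$ is splitting, a contradiction.

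\subsection*{Case 3: $H=K_4^+$}

Here no vertex has exactly one neighbour in a $4$-clique. We first show that $\Gamma$ has no $5$-clique $K$. A vertex outside $K$ would have either none or at least three neighbours in $K$. The average is $5/2$, so $Z(K)\neq\emptyset$, and by connectivity some $w\in Z(K)$ has a neighbour $u\notin Z(K)$. Then $w$, $u$ and three neighbours of $u$ in $K$ induce $K_4^+$.

Let $Q=\{v_1,v_2,v_3,v_4\}$ be a $4$-clique and let $T_i=Q\setminus\{v_i\}$. The other vertices fall into the sets $Z$, $R$ and $A$ of those with $0$, $2$ and $3$ neighbours in $Q$. Let $A_i\subseteq A$ consist of the vertices not adjacent to $v_i$, and put $a_i=\mu(A_i)=a(T_i)>0$ and $\zeta=\mu(Z)=z(T_i)$. The average number of neighbours in $Q$ is $2$, so
$$
a_1+a_2+a_3+a_4=2\zeta\,,\qquad\mu(R)=1-3\zeta\,.
$$
Hence $\sum_i1/a_i\geq8/\zeta$. By the definition of $\Phi$,
\begin{equation}\label{eqPhi}
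\Phi(Q)=16-(1-4\zeta)\sum_{i=1}^4\frac1{a_i}\,.
\end{equation}
An edge between $Z$ and $A_i$ would form a $K_4^+$ with $T_i$. Therefore
\begin{equation}\label{eqZ}
N(w)\subseteq Z\cup R\ \text{ for all } w\in Z,\qquad\text{where }\mu(Z\cup R)=1-2\zeta\,.
\end{equation}

\begin{claim}\label{claimpendant}
$\Psi(Q)\leq0$. If equality holds, then $\zeta=1/6$, every $a_i$ equals $1/12$, and every edge of $Q$ has co-degree $1/4$.
\end{claim}

\begin{proof}
If $\zeta\leq1/6$, then \eqref{eqPhi} gives $\Psi(Q)\leq\Phi(Q)\leq48-8/\zeta\leq0$, with equality only as stated. So let $\zeta>1/6$; we show that $\Psi(Q)<0$.

By \eqref{eqZ}, the non-neighbours in $Z\cup R$ of a vertex of $Z$ have density $1/2-2\zeta$. As $3(1/2-2\zeta)<1-3\zeta$, any three vertices of $Z$ have a common neighbour $u\in R$. They cannot form a triangle, for together with $u$ and a neighbour of $u$ in $Q$ they would induce $K_4^+$. On the other hand $\mu(R)<1/2$, so $Z$ contains an edge $ww'$. Let $R_0=N(w)\cap N(w')$. Then $R_0\subseteq R$, and $\mu(R_0)\geq2\zeta$ by \eqref{eqZ}. In particular $\zeta\leq1/5$.

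Say that $u\in R$ has \emph{type} $\{i,j\}$ if it is adjacent to $v_i$ and $v_j$. Adjacent vertices $u,u'\in R_0$ have the same type, since no $v_i$ has exactly one neighbour in the clique $\{w,w',u,u'\}$.

Suppose first that $R_0$ is independent. Let $u\in R_0$ have type $\{i,j\}$. It has no neighbour $y\in A_k$ with $k\notin\{i,j\}$, because $w$ would have exactly one neighbour in the clique $\{v_i,v_j,u,y\}$. Hence
$$
\frac12=\mu(N(u))\leq a_i+a_j+\zeta+\mu(R\setminus R_0)\leq a_i+a_j+1-4\zeta\,,
$$
and so $a_i+a_j\geq4\zeta-1/2>\zeta$. It follows that no two types occurring in $R_0$ are disjoint. Also, every $v_i$ has a neighbour in $R_0$, as $\mu(Z\cup R_0)\geq3\zeta>1/2$. Pairwise intersecting pairs which cover four points have a common point, so we may assume that $R_0\subseteq N(v_1)$. The degree of $v_1$ now gives $a_2+a_3+a_4\leq1/2-2\zeta$. Thus $(1-4\zeta)(1/a_2+1/a_3+1/a_4)\geq18$, and $\Psi(Q)\leq\Phi(Q)<0$ by \eqref{eqPhi}.

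Suppose now that $R_0$ contains an edge $uu'$, say with both ends of type $\{1,2\}$. A vertex of $R_0$ whose type is neither $\{1,2\}$ nor $\{3,4\}$ would have exactly one neighbour in the clique $\{v_1,v_2,u,u'\}$. So the densities $\rho$ and $\rho'$ of these two types in $R$ satisfy $\rho+\rho'\geq2\zeta$. We have $d(v_1v_2)=a_3+a_4+\rho$, and also $d(v_1v_2)=z(\{v_1,v_2\})=\zeta+\rho'$. Therefore
$$
2d(v_1v_2)\geq3\zeta+a_3+a_4\,,\qquad\text{and likewise}\qquad 2d(v_3v_4)\geq3\zeta+a_1+a_2\,.
$$
Apply the inequality $1/d\geq6-9d$ to the edge $v_1v_2$, and $1/d\geq10-25d$ to the other two edges of $T_4$. Using \eqref{eqtri}, we obtain
$$
-4\psi(T_4)=\sum_{e\subseteq T_4}\frac1{d(e)}-12\geq14-25\Big(\frac12+a_4+\zeta\Big)+16\,d(v_1v_2)\geq\frac32-\zeta-17a_4+8a_3\,.
$$
The analogous bounds hold for $T_1$, $T_2$ and $T_3$. Hence
$$
-4\Psi(Q)\geq\Big(\frac32-\zeta\Big)\frac8\zeta-68+8\Big(\frac{a_1}{a_2}+\frac{a_2}{a_1}+\frac{a_3}{a_4}+\frac{a_4}{a_3}\Big)\geq\frac{12}\zeta-44>0\,,
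$$
because $\zeta\leq1/5$.
\end{proof}

By Lemma \ref{lemaverage}, equality holds in Claim \ref{claimpendant} for every $4$-clique, and all edges of $\Gamma$ have co-degree $1/4$. Fix a $4$-clique $Q$, which exists by Corollary \ref{corK4}. By \eqref{eqZ}, any two vertices of $Z$ have co-degree at least $2\zeta=1/3$, so $Z$ is independent. Since $\mu(R)=1/2$, we get $N(w)=R$ for all $w\in Z$.

Let $u\in R$ have type $\{i,j\}$. It is adjacent to every $y\in A_i$, as otherwise it has exactly one neighbour in the clique $T_i\cup\{y\}$, and the same holds for $A_j$. So $N(u)$ includes the set $Z\cup A_i\cup A_j$, of density $1/3$. For $w\in Z$, the edge $uw$ then has co-degree $\mu(N(u)\cap R)\leq1/6$, a contradiction.

\subsection*{Case 4: $H=K_4+K_1$}

Write $y_+=\max(y,0)$. We begin by bounding a single term of $\Phi$.

\begin{claim}\label{claimtri}
For a triangle $T$ with $a=a(T)>0$, $z=z(T)$ and $\sigma=\sigma(T)$,
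$$
\frac\sigma a\leq8\sigma+8(a-z)+32(z-a)_+\,.
$$
\end{claim}

\begin{proof}
Equivalently, $\sigma(1-8a)/a\leq8(a-z)_++24(z-a)_+$. We may assume that the left hand side is positive. If $\sigma>0$ and $a<1/8$, then by \eqref{eqpsisigma} it is at most $6(1-8a)$. This is less than $24(z-a)$, since $1<4a+4z$.

If $\sigma<0$ and $a>1/8$, then the positive numbers $-\sigma$ and $8a-1$ have sum $c=4(a-z)$. As the second density in \eqref{eqonetwo} is non-negative, $c\leq1$. So the left hand side is at most $8\cdot c^2/4\leq2c=8(a-z)$.
\end{proof}

Let $Q=\{v_1,\dots,v_4\}$ be a $4$-clique, and let $m_j$ be the density of the vertices with exactly $j$ neighbours in $Q$. By assumption $m_0=0$. Write $q=m_4=a(Q)$. Since the average number of neighbours is $2$, we have $m_1=m_3+2q$. With $T_i=Q\setminus\{v_i\}$, $a_i=a(T_i)$ and $z_i=z(T_i)$, we have $\sum_ia_i=m_3+4q$ and $\sum_iz_i=m_1$. Thus
\begin{equation}\label{eqsums}
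\sum_{i}(a_i-z_i)=2q\,,\qquad\sum_i\sigma(T_i)=12q-4m_2\,,
\end{equation}
and Claim \ref{claimtri} gives
\begin{equation}\label{eqPhiS}
\Phi(Q)\leq112\,a(Q)-32\,S(Q)\,,\qquad\text{where }\ S(Q)=m_2-\sum_i(z_i-a_i)_+\,.
\end{equation}

We need two lower bounds on $S(Q)$. Let $b_i\in[0,m_2]$ be the density of the vertices which have exactly two neighbours in $Q$, one of them $v_i$. The neighbours and the non-neighbours of $v_i$ have equal density, that is,
$$
z_i+b_i+\big(m_3-(a_i-q)\big)+q=(m_1-z_i)+(m_2-b_i)+(a_i-q)\,.
$$
This simplifies to $2(a_i-z_i)=q+2b_i-m_2$, whence
\begin{equation}\label{eqaz}
|a_i-z_i|\leq\frac{m_2+q}2\,.
\end{equation}
By \eqref{eqsums}, it follows that $\sum_i(z_i-a_i)_+=\frac12\sum_i|a_i-z_i|-q\leq m_2$. Also $\sum_i(z_i-a_i)_+\leq m_1-q$, because each $a_i$ is at least $q$ and $\sum_iz_i=m_1\geq q$. Therefore
\begin{equation}\label{eqS}
S(Q)\geq0\qquad\text{and}\qquad S(Q)\geq m_2-m_1+q\,.
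\end{equation}
In particular $\Phi(Q)\leq0$ if $Q$ is a maximal clique. The remaining $4$-cliques are handled five at a time.

\begin{claim}\label{claimK5}
If $K=\{v_1,\dots,v_5\}$ is a clique and $Q_i=K\setminus\{v_i\}$, then $\sum_iS(Q_i)/a(Q_i)\geq19$.
\end{claim}

\begin{proof}
First, $\Gamma$ has no $6$-clique. Every other vertex would have at least three neighbours in it, and the average is three, yet a set of positive density would have at least five. So every vertex outside $K$ has two, three or four neighbours in $K$. Let $\alpha$, $\beta$ and $\gamma$ be the densities of these three classes. From $\alpha+\beta+\gamma=1$ and $2\alpha+3\beta+4\gamma=5/2$ we get
$$
\beta+2\gamma=\frac12\,,\qquad\alpha=\beta+3\gamma\,.
$$
Put $q_i=a(Q_i)>0$, so that $\sum_iq_i=\gamma$. Let $\alpha_i$ and $\beta_i$ be the densities of the neighbours of $v_i$ in the first and second class. The degree of $v_i$ gives $\alpha_i+\beta_i+\gamma-q_i=\beta+2\gamma$. For the clique $Q_i$ we have $m_1=\alpha_i$ and $m_2=\alpha-\alpha_i+\beta_i$, and hence $m_2-m_1=\gamma-\beta+3\beta_i-2q_i$. By \eqref{eqS},
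$$
S(Q_i)+q_i\geq h_i:=(\gamma-\beta+3\beta_i)_+\,.
$$
As $\beta_i\leq\beta$ and $\sum_i\beta_i=3\beta$, we have $h_i\leq\gamma+2\beta$ and $\sum_ih_i\geq5\gamma+4\beta$. The Cauchy--Schwarz inequality now gives
$$
\sum_i\frac{h_i}{q_i}\geq\frac1{\gamma+2\beta}\sum_i\frac{h_i^2}{q_i}\geq\frac{(5\gamma+4\beta)^2}{\gamma(\gamma+2\beta)}=24+\frac{(\gamma-4\beta)^2}{\gamma(\gamma+2\beta)}\geq24\,.
$$
Subtracting $5$ proves the claim.
\end{proof}

Combining Lemma \ref{lemaverage}, \eqref{eqPhiS}, \eqref{eqS}, \eqref{eqdouble} and Claim \ref{claimK5}, we arrive at
$$
0\leq\av{\Psi}{4}\leq\av{\Phi}{4}\leq\av{(112a-32S)\mathbf{1}_{a>0}}{4}\leq(5\cdot112-32\cdot19)\av{1}{5}=-48\av{1}{5}\,.
$$
So equality holds throughout. Hence $\Gamma$ has no $5$-clique, and $\Psi=\Phi$ on all $4$-cliques. Together with Lemma \ref{lemaverage}, this shows that every edge has co-degree $1/4$, so $\sigma$ vanishes on all triangles. By \eqref{eqsums} and \eqref{eqaz}, every $4$-clique has $m_2=0$ and $a_i=z_i=1/8$. In particular, every vertex outside a $4$-clique has one or three neighbours in it.

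Take a $4$-clique $Q$, using Corollary \ref{corK4}, and a vertex $y$ whose only neighbour in $Q$ is $v_1$. If a common neighbour $u$ of $v_1$ and $y$ had three neighbours in $Q$, these would form with $u$ a $4$-clique containing exactly two neighbours of $y$. So all common neighbours of $v_1$ and $y$ lie in $Z(T_1)$, and the edge $v_1y$ has co-degree at most $1/8$. This contradiction completes the proof of Proposition~\ref{propfive}.

\subsection*{From five vertices to seven}

Call a vertex $v$ \emph{solid} if every cell containing $v$ includes an infinite clique, and \emph{hollow} if every such cell includes an infinite independent set. The intersection of two cells containing $v$ is again such a cell, and is infinite. So, by Ramsey's Theorem, every vertex is solid or hollow, and possibly both. This is a countable form of the Ramsey step in the induced removal lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}.

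In a finite induced subgraph of $\Gamma$, a solid vertex can be replaced by a clique of any size, whose members have the same neighbours as that vertex in the rest of the subgraph. The result is again an induced subgraph of $\Gamma$. Likewise, a hollow vertex can be replaced by an independent set. We call this \emph{expanding} the vertex. Several vertices can be expanded one after another.

\begin{prop}\label{propseven}
$\Gamma$ contains $K_4+\overline{K_3}$, $K_3+K_{1,3}$ and $K_{1,1,1,3}+K_1$.
\end{prop}

\begin{proof}
If all vertices are hollow, we obtain the first and third graphs by expanding a suitable vertex of $K_4+K_1$, and the second by expanding a vertex of $K_3+K_2$.

Proposition \ref{propfive}, applied to $\overline{\Gamma}$, shows that $\Gamma$ contains $\overline{K_4^+}=K_{1,3}+K_1$. If all vertices are solid, then expanding the isolated vertex of this graph gives $K_{1,3}+K_4$, which contains the first two graphs. Expanding the centre of the star gives the third.

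We may therefore assume that the solid vertices and the hollow vertices both form non-empty proper subsets of $\mathbb{N}$. Since $\overline{\Gamma}$ is connected, there are non-adjacent vertices $u,v$ such that $v$ is solid and $u$ is not. Then $u$ is hollow, and expanding both gives $K_4+\overline{K_3}$. Exchanging $u$ and $v$ is not an automorphism of $\Gamma$, so $N(u)\neq N(v)$. The cells $N(u)\setminus N(v)$ and $N(v)\setminus N(u)$ have equal density, so both are non-empty. Choose $y\in N(u)\setminus N(v)$. Expanding $u$ and $v$ in $\{u,v,y\}$ gives $K_3+K_{1,3}$.

Finally, since $\Gamma$ is connected, there are adjacent vertices $u,v$ such that $u$ is hollow and $v$ is not. Then $v$ is solid. If $d(uv)>0$, there is a vertex $y\in Z(\{u,v\})$, and expanding $u$ and $v$ in $\{u,v,y\}$ gives $K_{1,1,1,3}+K_1$.

Suppose instead that $d(uv)=0$. By Proposition \ref{propbasic}(c), the set $X=\{w:d(uw)=0\}$ is infinite. For each $w\in X$, every vertex other than $u$ and $w$ is adjacent to exactly one of them. Hence a vertex $w\in X\setminus\{v\}$ is not adjacent to $v$, and therefore, as $v\in X$, it is adjacent to $u$. It follows that $N(w)=\mathbb{N}\setminus N(u)$ for all $w\in X$. So $X$ is independent, and every cell containing $v$ contains all but finitely many vertices of $X$. This makes $v$ hollow, a contradiction.
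\end{proof}

Suppose now that no $\epsilon$ as in Theorem \ref{thmmain} exists. By Goodman's bound, there is then a 3RL sequence $(G_k)$ with $p_H(G_k)\to0$ for one of the eight graphs $H$. For any limit of this sequence, $\Gamma$ is $H$-free. This contradicts Proposition \ref{propfive} or \ref{propseven}, applied to $\Gamma$ or to $\overline{\Gamma}$. Theorem \ref{thmmain} follows.

\section{Large induced subgraphs}\label{seclarge}

We use three 3RL sequences. The first two are elementary and already give the bound $13$ of Theorem \ref{thmHT}. We have not been able to compare them with the constructions in the journal version of \cite{HT}, and claim no priority for them. By \eqref{eqgoodman}, a sequence in which all degrees are asymptotically half the order is 3RL as soon as $p_3\to1/8$ or $p_0=p_3$.

Relabelling $V_{i+1}$ as $V_i$, with indices modulo $4$, shows that
\begin{equation}\label{eqshift}
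\overline{F(n_0,n_1,n_2,n_3)}\cong F(n_1,n_2,n_3,n_0)\,.
\end{equation}

\begin{lemma}\label{lemF}
Every unavoidable graph is of the form $F(n_0,n_1,n_2,n_3)$ with all $n_i\geq0$.
\end{lemma}

\begin{proof}
The graph $F(n,n,n,n)$ is self-complementary, and its degrees are $2n-1$ and $2n$. So these graphs form a 3RL sequence, and all their induced subgraphs have the stated form.
\end{proof}

Up to a matching, $F(n,n,n,n)$ is the result of applying the doubling construction of \cite{HT} to $K_n+\overline{K_n}$.

\begin{lemma}\label{lemcirc}
$K_5$ and $K_4+K_3$ are avoidable.
\end{lemma}

\begin{proof}
Join two elements of $\mathbb{Z}_{12}$ if they differ by $\pm1$, $\pm2$ or $\pm3$. This graph is $6$-regular, and its triangles are the $36$ sets $\{i,i+j,i+k\}$ with $1\leq j<k\leq3$. Replace each vertex by an independent set of size $n$. Since $6\cdot36/12^3=1/8$, we obtain a 3RL sequence. Every $4$-clique occupies four consecutive classes $i,\dots,i+3$, so there is no $K_5$. The vertices with no neighbour in such a clique lie in the classes $i+7$ and $i+8$, which span no triangle.
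\end{proof}

\begin{lemma}\label{lemmixed}
$F(3,2,2,0)$ and $F(2,2,2,2)$ are avoidable.
\end{lemma}

\begin{proof}
Let $\beta=(3-\sqrt3)/6$, so that $3\beta-3\beta^2=1/2$, and let $\gamma=1-3\beta$. Take a clique $X=X_1\cup X_2\cup X_3$ with $|X_i|=\lfloor\gamma n/3\rfloor$, and a complete tripartite graph $Y$ with classes $Y_1,Y_2,Y_3$ of size $\lfloor\beta n\rfloor$. Given $s\in[0,\beta]$, join each vertex of $X_i$ to each vertex of $Y_j$ independently, with probability $\beta+2s$ if $i=j$ and $\beta-s$ otherwise.

With high probability, all degrees in $X$ are $(\gamma+3\beta^2)n+o(n)$ and all degrees in $Y$ are $(2\beta+\beta\gamma)n+o(n)$. Both coefficients equal $1/2$. Counting triangles by their number of vertices in $Y$, we see that their density converges in probability to
$$
\gamma^3+9\gamma^2\beta^3+18\gamma\beta^2(\beta^2-s^2)+6\beta^3\,.
$$
This is $0.130\dots$ for $s=0$ and $0.117\dots$ for $s=\beta$. So for some $s$ the construction yields a 3RL sequence.

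Suppose that one of its members contains $F(3,2,2,0)$ or $F(2,2,2,2)$. As $X$ is a clique, it misses $V_0$ or $V_2$, and it contains at most one vertex of each of $V_1$ and $V_3$. If $V_2\subseteq Y$, then $V_2$ and a vertex of $V_1$ induce $K_2+K_1$ in $Y$. If $V_0\subseteq Y$, then for the first graph $V_0$ and a vertex of $V_1$ induce $K_4$ in $Y$, while for the second $V_0$ and a vertex of $V_3$ induce $K_2+K_1$ in $Y$. But a complete tripartite graph contains neither $K_4$ nor $K_2+K_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlarge}]
Let $H$ be unavoidable. By Lemma \ref{lemF}, $H=F(\mathbf{n})$ for some $\mathbf{n}=(n_0,n_1,n_2,n_3)$. By Lemmas \ref{lemcirc} and \ref{lemmixed} and by \eqref{eqshift}, the vector $\mathbf{n}$ does not dominate coordinatewise any cyclic shift of
$$
(5,0,0,0),\ \ (4,1,0,0),\ \ (4,0,3,0),\ \ (4,0,2,1),\ \ (3,1,3,0),\ \ (3,2,2,0),\ \ (2,2,2,2)\,.
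$$
Passing to $\overline{H}$ if necessary, we may assume that $n_0$ is a largest entry of $\mathbf{n}$. Thus $n_0\leq4$.

If $n_0=4$, then $n_1=0$, $n_2\leq2$ and $n_3\leq3$. Either $\mathbf{n}\leq(4,0,1,3)$, or $\mathbf{n}=(4,0,2,0)$ and $H\cong F(3,1,2,0)$.

If $n_0=n_2=3$, then $n_1=n_3=0$ and $H\cong F(2,1,3,0)$. If $n_0=3$ and $n_2\leq2$, then either $n_1\leq1$ and $\mathbf{n}\leq(3,1,2,3)$, or $n_1\geq2$. In the latter case the shifts of $(3,2,2,0)$ force $n_2\leq1$ and $n_3\leq2$, so $\mathbf{n}\leq(3,3,1,2)$.

If $n_0\leq2$, then some entry is at most $1$, so $\mathbf{n}$ is dominated by a shift of $(2,2,2,1)$.

In every case $H$ is represented by a vector which is dominated by $(4,0,1,3)$ or by a cyclic shift of $(2,3,3,1)$. Since $F(4,0,1,3)=K_4+K_{1,3}$, the theorem follows from \eqref{eqshift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfive}]
The graph $K_{1,1,1,3}+K_1$ contains $K_5^-$, $\overline{K_4^+}$, $K_4+K_1$ and $K_4^-+K_1$. The graph $K_3+K_{1,3}$ contains $K_3+K_2$, $K_3+\overline{K_2}$ and $P_3+K_2$. So the sixteen graphs, which are pairwise non-isomorphic, are unavoidable by Theorem \ref{thmmain}.

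Conversely, let $H=F(\mathbf{n})$ be unavoidable and of order $5$. If all entries of $\mathbf{n}$ are positive, then $H$ or $\overline{H}$ is $F(2,1,1,1)=T^{++}$. Otherwise, up to complementation, $n_3=0$. By Lemma \ref{lemcirc}, $H$ is neither $K_5$ nor $\overline{K_5}$. The remaining possibilities are
\begin{itemize}
\item $K_5^-$, $K_{1,1,3}$ and $K_{1,4}$, if $n_2=0$;
\item $K_4+K_1$, $K_4^-+K_1$ and $K_{1,3}+K_1$, if $n_2=1$;
\item $K_3+K_2$, $P_3+K_2$, $\overline{K_3}+K_2$, $K_3+\overline{K_2}$ and $K_4+K_1$, if $n_2\geq2$.
\end{itemize}
Each of these is a listed graph or the complement of one.
\end{proof}

\section{Discussion}\label{secdisc}

Our results settle all orders up to $5$ and all orders from $10$ on, but they do not give a complete classification. Up to complementation, six graphs of order $6$ are left undecided:
$$
K_4+K_2,\quad 2K_3,\quad K_4^-+K_2,\quad F(3,1,1,1),\quad F(2,2,1,1),\quad F(2,1,2,1)\,.
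$$
At order $9$ only $F(2,3,3,1)$ and its complement remain.

\begin{ques}
Is the largest order of an unavoidable graph $7$, $8$ or $9$? In particular, is $K_4+K_2$ unavoidable?
\end{ques}

The margins in these problems can be small. Substituting $K_{n,n}$ for each vertex of $C_5$ gives a $5n$-regular $K_4^+$-free graph of order $10n$, for which $p_3\to0.12$ and $p_0\to0.13$. So the constant $\epsilon$ in Theorem \ref{thmmain} cannot exceed $1/200$. As our proof passes to a limit, it gives no explicit value of $\epsilon$. It would be interesting to find, for each unavoidable $H$, the sharp bound on $\max(p_0,p_3)$ which forces $H$, as Linial and Morgenstern \cite{Limo} did for $3$-universality.

\end{document}
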